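\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hh}{\mathbb H}
\newcommand{\Oo}{\mathbb O}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\re}{\operatorname{Re}}

\title[Line packings and the residual Jordan moment]{Optimal Line Packings\\and the Residual Jordan Moment}
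\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a packing bound in projective space for cardinalities just below
the absolute bound. Let $\F$ be $\R$, $\C$, $\Hh$, or $\Oo$, put
$m=\frac12\dim_\R\F$, and let $D$ be the dimension of the Jordan algebra
$\Herm_d(\F)$. Among any $D-d+2$ points of $\F\PP^{d-1}$, two have projective
inner product at least $m/(md+1)$. In particular, $d^2-d+2$ lines in $\C^d$
have coherence at least $1/\sqrt{d+1}$, and a system of $d^2$ equiangular
lines remains an optimal packing when up to $d-2$ lines are deleted.

The bound settles the packing problem for $23$ to $27$ points in $\R\PP^6$,
$255$ to $275$ points in $\R\PP^{22}$, $8$ points in $\C\PP^2$, $14$ points in
$\Hh\PP^2$, and $26$ points in $\Oo\PP^2$. It also proves the conjectures of
Cohn, Kumar, and Minton that the last two spaces contain no tight simplices
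of these sizes.

The proof subtracts the contribution of the points from an exact second
moment and contracts the remainder with the $2\times2$ minors of the Jordan
algebra. The same identity classifies the sets of $D-1$ points that attain
the bound, and shows that every tight simplex with $D-d+1$ points is unbiased
to a unique orthogonal frame.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\subsection*{From equiangular lines to optimal packings}

This paper treats the packing problem in a projective space when the number
of points is slightly smaller than the absolute bound for equiangular lines.

Let $\F$ be one of $\R$, $\C$, $\Hh$, and $\Oo$. Let $d\ge3$, with $d=3$ if
$\F=\Oo$, and put
\[
 m=\tfrac12\dim_\R\F,\qquad
 D=d+md(d-1),\qquad
 \alpha_0=\frac{m}{md+1}.
\]
Two points of $\F\PP^{d-1}$ have a projective inner product
$t(p,\,q)\in[0,\,1]$. For associative $\F$ it is $|x^*y|^2$, where $x$ and $y$
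are unit representatives. For a finite set $X$, let $t(X)$ be the largest
projective inner product of two distinct points; its square root is the
\emph{coherence} of $X$. Write $t_N$ for the minimum of $t(X)$ over all sets
of $N$ points. A set attaining this minimum is an \emph{optimal packing}.

The simplex bound of Rankin and Welch \cite{Rankin,Welch} states that
\begin{equation}\label{eq:welch}
 t_N\ge\frac{N-d}{d(N-1)}.
\end{equation}
The sets attaining it are the \emph{tight simplices}, also called equiangular
tight frames. They have at most $D$ points \cite{LemmensSeidel,CKM}. For
$N>D$, the orthoplex bound $t_N\ge1/d$ takes over \cite{CHS}.

At $N=D$ the right side of \eqref{eq:welch} equals $\alpha_0$. We call a tight
simplex with $D$ points a \emph{maximal simplex}; these are the tight
projective $2$-designs. Real examples exist for $d=3$, $7$, and $23$
\cite{LemmensSeidel}. Zauner conjectured that complex examples exist for
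every $d$ \cite{Zauner}, and exact solutions are known for all $d\le21$ and
many larger $d$ \cite{ACFW}. Cohn, Kumar, and Minton constructed maximal
simplices in $\Hh\PP^2$ and $\Oo\PP^2$ \cite{CKM}.

\subsection*{The packing bound}

When points are deleted from a maximal simplex, the bound \eqref{eq:welch}
drops, and the question is whether the remaining points can be moved further
apart. For the six diagonals of the icosahedron and one deleted point,
Fejes T\'oth showed that they cannot \cite{FejesToth}. The tables of Conway,
Hardin, and Sloane indicate the same behavior in $\R\PP^6$ \cite{CHS}. On the
basis of their complex tables, Jasper, King, and Mixon conjectured that $d^2$
equiangular lines in $\C^d$ remain optimal after one line is deleted
\cite{JKM}. We prove this in a stronger form and over all four algebras.

\begin{theorem}[packing bound]\label{thm:bound-intro}
If $N\ge D-d+2$, then $t_N\ge\alpha_0$. In particular, any $d^2-d+2$ lines in
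$\C^d$ have coherence at least $1/\sqrt{d+1}$.
\end{theorem}

This is Theorem~\ref{thm:bound}. It does not assume that a maximal simplex
exists. The threshold $D-d+2$ cannot be lowered for $\F=\C$ when $d-1$ is a
prime power, nor in any of the four projective planes; see
Remark~\ref{rem:sharp}.

\begin{theorem}[optimal packings]\label{thm:optimal-intro}
Every subset of a maximal simplex with at least $D-d+2$ points is an optimal
packing. This gives the values
\[
\begin{array}{c|c|c}
 \text{space}&N&t_N\\ \hline
 \R\PP^{6}&23\le N\le27&1/9\\
 \R\PP^{22}&255\le N\le275&1/25\\
 \C\PP^{d-1}&d^2-d+2\le N\le d^2-1&1/(d+1)\\
 \Hh\PP^{2}&14&2/7\\
 \Oo\PP^{2}&26&4/13,
\end{array}
\]
where the third row applies whenever $\C^d$ contains $d^2$ equiangular lines.
\end{theorem}

The proof is given in Corollary~\ref{cor:optimal}.

\subsection*{Tight simplices in the projective planes}

Sz\"oll\H{o}si proved by a Gr\"obner basis computation that $\C\PP^2$ contains
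no tight simplex of $8$ points \cite{Szollosi}. Fickus, Jasper, and Mixon
recently excluded all complex tight simplices with $d^2-d+1<N<d^2$
\cite{FJM}. Their theorem is the closest predecessor of
Theorem~\ref{thm:bound-intro}. It says that \eqref{eq:welch} is strict in this
range, whereas we replace \eqref{eq:welch} by the sharp value.

Cohn, Kumar, and Minton found tight simplices of every size from $3$ to $15$
in $\Hh\PP^2$ except $14$, and of every size from $3$ to $27$ in $\Oo\PP^2$
except $26$. They conjectured that the two missing sizes do not occur
\cite[\S\S4--5]{CKM}.

\begin{theorem}[the missing simplices]\label{thm:gap-intro}
No tight simplex in $\F\PP^{d-1}$ has $N$ points with $D-d+1<N<D$. In
particular, there is no tight simplex of $14$ points in $\Hh\PP^2$ or of $26$
points in $\Oo\PP^2$.
\end{theorem}

This is Corollary~\ref{cor:gap}. It completes the list of possible sizes in
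both planes.

\subsection*{From optimality to geometric rigidity}

The identity behind the bound also controls the two ends of the range
$D-d+1\le N\le D-1$. At the upper end it recovers the deleted point.

\begin{theorem}[one missing point]\label{thm:equality-intro}
One has $t_{D-1}=\alpha_0$ if and only if $\F\PP^{d-1}$ contains a maximal
simplex. If $d\ge4$ or $\F=\R$, every set of $D-1$ points with
$t(X)=\alpha_0$ is contained in a maximal simplex.
\end{theorem}

Theorem~\ref{thm:equality} proves this and describes the additional
configurations in the other three planes. At the lower end the identity
produces an orthogonal frame.

\begin{theorem}[the hidden frame]\label{thm:frame-intro}
For every tight simplex $X$ with $D-d+1$ points there is a unique set of $d$
pairwise orthogonal points $q_1,\ldots,q_d$ such that $t(p,\,q_i)=1/d$ for all
$p\in X$ and all $i$.
\end{theorem}

The proof is given in Theorem~\ref{thm:frame}.

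\subsection*{Inputs and contributions}

The method has parallels in H\"ohn's study of the Hall--Janko configuration
\cite{Hoehn}. There a finite subset of $\Hh\PP^2$ is read through its moments
in $\Herm_3(\Hh)$, and the cubic form carries the geometry that the Euclidean
metric alone does not see. There too, known contributions are subtracted from
an exact average, and the positivity of all summands determines what is left.
Here we work with sets that are not designs. The exact total
is the inverse of a shifted trace form, the points contribute to it with
nonnegative weights, and the residual is a tensor of rank $D-N$. We test the
residual against the $2\times2$ minors, which for $d=3$ are first derivatives
of the cubic form.

Three ingredients have earlier sources. Lemma~\ref{lem:weights}
combines Rankin's argument for obtuse vectors \cite{Rankin} with the classical
positivity of the inverse of a Stieltjes matrix. Orthogonal projection onto
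the span of the projectors was used for equiangular lines by Balla
\cite{Balla}. Lemmas~\ref{lem:otsuki} and~\ref{lem:cartan} are Hermitian
counterparts of results of Otsuki \cite{Otsuki} and Cartan \cite{Cartan} on
second fundamental forms of negative curvature. We prove all of these in the
form needed. The new step is the residual identity of
Proposition~\ref{prop:residual}, which applies to an arbitrary packing with
$t(X)<1/d$, equiangular or not. Apart from the cited examples, the proofs use
only the basic theory of Euclidean Jordan algebras, and no computer
calculation.

Section~\ref{sec:jordan} fixes the notation and computes two traces.
Section~\ref{sec:residual} derives the residual identity, and
Section~\ref{sec:bound} deduces the packing bound. Section~\ref{sec:rigidity}
contains the two rigidity theorems.

\section{The Jordan algebra and its projective space}\label{sec:jordan}

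\subsection{Points, projective lines, and frames}

Let $J=\Herm_d(\F)$, with identity $I$, product $a\circ b=(ab+ba)/2$, and
positive definite trace form
\[
 T(a,\,b)=\tr(a\circ b).
\]
Its real dimension is $D$. The \emph{points} of $\F\PP^{d-1}$ are the
idempotents of trace $1$, and $t(p,\,q)=T(p,\,q)$. For associative $\F$ they
are the matrices $xx^*$ with $x\in\F^d$ a unit vector. A \emph{frame} is a set
of $d$ pairwise orthogonal points, and its sum is $I$. The diagonal matrix
units $E_1,\ldots,E_d$ form a frame. For an idempotent $e$, put
$J(e)=\{a\in J:e\circ a=a\}$.

We use the following standard facts, which also hold for $\Herm_2(\F)$; see
\cite[Chs.~III--V]{FarautKoranyi} and \cite[\S3]{Baez}.
\begin{enumerate}
\item[(J1)] Every element of $J$ is a real linear combination of the members
of a frame. The group $\Aut(J)$ preserves $\tr$ and $T$ and is transitive on
ordered frames. Any frame may therefore be taken to be $E_1,\ldots,E_d$.
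\item[(J2)] If $e$ is an idempotent of trace $r$, then $J(e)\cong\Herm_r(\F)$.
Every point $p$ satisfies $T(p,\,I-e)\ge0$, with equality exactly when
$p\in J(e)$.
\item[(J3)] Two distinct points lie in $J(e)$ for exactly one idempotent $e$ of
trace $2$.
\item[(J4)] The entries of a point $p$ satisfy $p_{ii}\ge0$ and
$p_{ii}p_{jj}=|p_{ij}|^2$.
\end{enumerate}

An idempotent $e$ of trace $2$ will be called a \emph{projective line}, and the
points in $J(e)$ are said to lie on it. The algebra $J(e)\cong\Herm_2(\F)$ has
dimension $2m+2$ and carries the quadratic form $\det$. A nonzero element of
determinant zero is a real multiple of a point. The points on $e$ are the
elements $e/2+v$ with $v\in J(e)$, $\tr v=0$, and $T(v,\,v)=1/2$. They form a
sphere of dimension $2m$, and two of them at angular distance $\theta$ satisfy
\begin{equation}\label{eq:sphere}
 t(p,\,q)=\frac{1+\cos\theta}{2}.
\end{equation}
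The square of a trace-zero element of $J(e)$ is a multiple of $e$. Comparing
traces gives
\begin{equation}\label{eq:difference}
 (p-q)^2=\bigl(1-t(p,\,q)\bigr)e
\end{equation}
for points $p$ and $q$ on $e$.

A set of $N$ points is a tight simplex precisely when it is equiangular and
its sum is $(N/d)I$. Since $D-1=(d-1)(md+1)$, the right side of
\eqref{eq:welch} equals $\alpha_0$ for $N=D$. Hence any $D$ points with all
projective inner products equal to $\alpha_0$ form a maximal simplex. Note
also that $\alpha_0<1/d$.

\subsection{Minors and the Jordan product}

For a projective line $e$, let $a_e$ be the $T$-orthogonal projection of
$a\in J$ onto $J(e)$. If $e=E_1+E_2$, this is the upper left $2\times2$ block
of $a$. Define symmetric bilinear maps $\Delta_e:J\times J\to\R$ and
$C:J\times J\to J$ by
\begin{align*}
 \Delta_e(a,\,b)&=\tfrac12\bigl(\tr a_e\,\tr b_e-T(a_e,\,b_e)\bigr),\\
 C(a,\,b)&=a\circ b-\tfrac12\bigl((\tr a)b+(\tr b)a\bigr).
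\end{align*}
Thus $\Delta_e(a,\,a)=\det a_e$. For $d=3$ this minor is the derivative of the
cubic form $\det a$ in the direction of the point $I-e$.

\begin{lemma}[values on points]\label{lem:points}
For all points $p$ and $q$ and every projective line $e$,
\[
 \Delta_e(p,\,q)\ge0,\qquad
 \Delta_e(p,\,p)=0,\qquad
 C(p,\,q)=-\tfrac12(p-q)^2.
\]
\end{lemma}

\begin{proof}
By (J1) and (J4), we have $p_e=\lambda p'$ and $q_e=\mu q'$, where
$\lambda,\,\mu\ge0$ and $p'$, $q'$ are points on $e$. Hence
$\Delta_e(p,\,q)=\frac12\lambda\mu\bigl(1-t(p',\,q')\bigr)$, which gives the
first two assertions. The third follows from $(p-q)^2=p+q-2\,p\circ q$.
\end{proof}

For an inner product $B$ on $J$ and a symmetric bilinear map $\Phi$ on $J$,
write
\[
 \Tr_B\Phi=\sum_u\Phi(u,\,u),
\]
where $u$ runs through any $B$-orthonormal basis.

\begin{lemma}[two traces]\label{lem:traces}
One has
\[
\begin{aligned}
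 \Tr_T\Delta_e&=-m,&\qquad \Delta_e(I,\,I)&=1,\\
 \Tr_TC&=m(d-1)I,& C(I,\,I)&=-(d-1)I.
\end{aligned}
\]
\end{lemma}

\begin{proof}
We may take $e=E_1+E_2$. A $T$-orthonormal basis consists of the $E_i$ and,
for each pair $i<j$, of $2m$ matrices $u$ whose only nonzero entries are
$\varepsilon/\sqrt2$ at $(i,\,j)$ and $\overline\varepsilon/\sqrt2$ at
$(j,\,i)$. Here $\varepsilon$ runs through an orthonormal basis of $\F$. The
$E_i$ contribute nothing to either trace, by Lemma~\ref{lem:points}. An
off-diagonal basis element has $C(u,\,u)=(E_i+E_j)/2$. It has $\det u_e=-1/2$
if $(i,\,j)=(1,\,2)$, and $\det u_e=0$ otherwise. Summation gives the two
traces. The values at $I$ are immediate.
\end{proof}

\section{The residual second moment}\label{sec:residual}

\subsection{The shifted trace form}

Throughout this section, let $0\le\alpha<1/d$, and let $X=\{p_1,\ldots,p_N\}$
be a set of points with $t(X)\le\alpha$. Put
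\begin{equation}\label{eq:shifted}
 B(a,\,b)=T(a,\,b)-\alpha\,\tr a\,\tr b,
 \qquad
 \gamma=\frac{\alpha}{1-\alpha d}.
\end{equation}
The forms $B$ and $T$ agree on the trace-zero subspace, and for both of them
this subspace is orthogonal to $I$. Moreover, $T(I,\,I)=d$ and
$B(I,\,I)=d(1-\alpha d)>0$. Hence $B$ is positive definite, and
\begin{equation}\label{eq:change-trace}
 \Tr_B\Phi=\Tr_T\Phi+\gamma\,\Phi(I,\,I)
\end{equation}
for every symmetric bilinear map $\Phi$. The parameter $\gamma$ is strictly
increasing in $\alpha$, and
\begin{equation}\label{eq:critical}
 \gamma=m\quad\Longleftrightarrow\quad\alpha=\alpha_0.
\end{equation}

Let $G$ be the Gram matrix of $X$ with respect to $B$. Its diagonal entries
are $1-\alpha$, and
\[
 G_{ij}=t(p_i,\,p_j)-\alpha\le0\qquad(i\ne j).
\]

\begin{lemma}[nonnegative weights]\label{lem:weights}
The points $p_1,\ldots,p_N$ are linearly independent, and all entries of
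$M=G^{-1}$ are nonnegative.
\end{lemma}

\begin{proof}
For $c\in\R^N$, write $c=c^+-c^-$, where $c^+$ and $c^-$ are nonnegative and
have disjoint supports. Then $(c^-)^TGc^+\le0$.

Suppose that $\sum_jc_jp_j=0$, and put $v=\sum_jc_j^+p_j=\sum_jc_j^-p_j$. We get
$B(v,\,v)=(c^-)^TGc^+\le0$, so $v=0$. Taking traces gives $c^+=c^-=0$. Thus the
points are independent and $G$ is positive definite.

Now let $c$ be a column of $M$, so that $Gc$ is a nonnegative vector. Then
\[
 0\le(c^-)^TGc\le-(c^-)^TGc^-,
\]
which forces $c^-=0$.
\end{proof}

\subsection{Contraction of the residual}

Let $A$ be the $B$-orthogonal complement of $X$ in $J$. We call it the
\emph{residual space}. By Lemma~\ref{lem:weights}, its dimension is
$k=D-N\ge0$. Choose a $B$-orthonormal basis $a_1,\ldots,a_k$ of $A$.

\begin{proposition}[residual identities]\label{prop:residual}
For every projective line $e$,
\begin{equation}\label{eq:minor}
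 \sum_{s=1}^k\det(a_s)_e
 =\gamma-m-\sum_{i\ne j}M_{ij}\,\Delta_e(p_i,\,p_j)
 \le\gamma-m.
\end{equation}
Moreover,
\begin{equation}\label{eq:product}
 \sum_{s=1}^k\bigl(a_s^2-(\tr a_s)a_s\bigr)
 =(d-1)(m-\gamma)I+\frac12\sum_{i\ne j}M_{ij}\,(p_i-p_j)^2.
\end{equation}
\end{proposition}

\begin{proof}
The space $J$ is the $B$-orthogonal sum of $A$ and the span of $X$. Evaluating
$\Tr_B\Phi$ on the two summands and using \eqref{eq:change-trace}, we obtain
\begin{equation}\label{eq:second-moment}
 \sum_{i,\,j}M_{ij}\,\Phi(p_i,\,p_j)+\sum_{s=1}^k\Phi(a_s,\,a_s)
 =\Tr_T\Phi+\gamma\,\Phi(I,\,I).
\end{equation}
Apply this to $\Phi=\Delta_e$ and to $\Phi=C$. Lemma~\ref{lem:traces} evaluates
the right side, and the terms with $i=j$ vanish by Lemma~\ref{lem:points}. This
gives the two identities. The inequality in \eqref{eq:minor} holds because
$M_{ij}\ge0$ and $\Delta_e(p_i,\,p_j)\ge0$.
\end{proof}

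\begin{remark}[relation to designs]\label{rem:designs}
For $\alpha=\alpha_0$, the right side of \eqref{eq:second-moment} is
$d(md+1)$ times the invariant average of $\Phi(p,\,p)$ over $\F\PP^{d-1}$. If
$X$ is a maximal simplex, then $k=0$ and $M$ is scalar, so
\eqref{eq:second-moment} is the $2$-design identity. In general, the second
sum is the part of the moment that the points leave unaccounted for.
\end{remark}

\section{The packing bound}\label{sec:bound}

\subsection{A nonnegative minor}

For $\alpha<\alpha_0$, the left side of \eqref{eq:minor} is negative on every
projective line. The next lemma shows that this requires a residual space of
dimension at least $d-1$.

\begin{lemma}[Hermitian Otsuki lemma]\label{lem:otsuki}
Let $a_1,\ldots,a_k\in J$ with $k\le d-2$. Then there is a projective line $e$
such that
\[
 \sum_{s=1}^k\det(a_s)_e\ge0.
\]
\end{lemma}

\begin{proof}
There is nothing to prove for $k=0$. If $k=1$, diagonalize $a_1$ by (J1). Two
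of its $d\ge3$ diagonal entries have nonnegative product, and the
corresponding $E_i+E_j$ is the required projective line. This covers
$\F=\Oo$.

Now let $\F$ be associative. For a unit vector $x\in\F^d$, put
\[
 \beta(x)=(x^*a_1x,\,\ldots,\,x^*a_kx)\in\R^k,
\]
and choose $x$ so that $|\beta(x)|$ is minimal. The $k+1\le d-1$ equations
\[
 x^*y=0,\qquad x^*a_sy=0\quad(1\le s\le k)
\]
are right $\F$-linear in $y$, so they have a solution with $|y|=1$. For real
$\theta$, the vector $x\cos\theta+y\sin\theta$ has length $1$, and
\[
 \beta(x\cos\theta+y\sin\theta)
 =\beta(x)+\sin^2\theta\,\bigl(\beta(y)-\beta(x)\bigr).
\]
Minimality at $\theta=0$ gives $\langle\beta(x),\,\beta(y)-\beta(x)\rangle\ge0$.
On the projective line $e=xx^*+yy^*$, every $(a_s)_e$ is diagonal in the basis
$x$, $y$. Therefore
\[
 \sum_{s=1}^k\det(a_s)_e=\langle\beta(x),\,\beta(y)\rangle\ge|\beta(x)|^2\ge0.
 \qedhere
\]
\end{proof}

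\subsection{The bound and its consequences}

\begin{theorem}[packing bound]\label{thm:bound}
A finite set $X\subset\F\PP^{d-1}$ with $t(X)<\alpha_0$ has at most $D-d+1$
points.
\end{theorem}

\begin{proof}
Apply Section~\ref{sec:residual} with $\alpha=t(X)$. By \eqref{eq:critical} we
have $\gamma<m$, so \eqref{eq:minor} gives $\sum_s\det(a_s)_e<0$ for every
projective line $e$. Lemma~\ref{lem:otsuki} now implies $D-|X|=k\ge d-1$.
\end{proof}

\begin{corollary}[optimal packings]\label{cor:optimal}
If $\F\PP^{d-1}$ contains a maximal simplex, then $t_N=\alpha_0$ for
$D-d+2\le N\le D$, and every $N$-point subset of a maximal simplex is optimal.
\end{corollary}

\begin{proof}
Such a subset has $t(X)=\alpha_0$, and Theorem~\ref{thm:bound} excludes a
smaller value.
\end{proof}

The maximal simplices in $\R\PP^6$, $\R\PP^{22}$, $\C\PP^{d-1}$, $\Hh\PP^2$, and
$\Oo\PP^2$ have $28$, $276$, $d^2$, $15$, and $27$ points, respectively. This
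gives the table in Theorem~\ref{thm:optimal-intro}.

\begin{corollary}[the gap for tight simplices]\label{cor:gap}
A tight simplex in $\F\PP^{d-1}$ with fewer than $D$ points has at most $D-d+1$
points.
\end{corollary}

\begin{proof}
The right side of \eqref{eq:welch} is strictly increasing in $N$ and equals
$\alpha_0$ at $N=D$. A tight simplex with $N<D$ therefore has $t(X)<\alpha_0$,
and Theorem~\ref{thm:bound} applies.
\end{proof}

For $d=3$ the excluded size is $D-1$, which is $5$, $8$, $14$, or $26$ according
to the algebra.

\begin{remark}[sharpness]\label{rem:sharp}
Theorem~\ref{thm:bound} is best possible whenever a tight simplex with $D-d+1$
points exists. Singer difference sets give such simplices in $\C\PP^{d-1}$
when $d-1$ is a prime power \cite{XZG}. Further examples are the $4$ diagonals
of the cube in $\R^3$, the $16$ equiangular lines in $\R^6$
\cite{LemmensSeidel}, and the simplices of $13$ points in $\Hh\PP^2$ and $25$
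points in $\Oo\PP^2$ \cite{CKM}. In all these cases, $D-d+1$ is exactly the
largest size of a set with $t(X)<\alpha_0$.
\end{remark}

\section{Equality and geometric rigidity}\label{sec:rigidity}

\subsection{One missing point}

Three distinct points on a projective line lie on a unique circle of the
corresponding sphere. This circle consists of the points in their real linear
span.

\begin{theorem}[equality for $D-1$ points]\label{thm:equality}
A set $X$ of $D-1$ points satisfies $t(X)=\alpha_0$ if and only if one of the
following holds.
\begin{enumerate}
\item[(i)] The set $X$ is a maximal simplex with one point removed.
\item[(ii)] One has $d=3$ and $\F\ne\R$. There is a maximal simplex with three
points on a common projective line, and $X$ is obtained by replacing them with
two points $p$ and $p'$ of their circle such that $t(p,\,p')<\alpha_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
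Take $\alpha=\alpha_0$ in \eqref{eq:shifted}. Two points are then
$B$-orthogonal exactly when their projective inner product is $\alpha_0$. In
case (ii), the other points of the simplex are $B$-orthogonal to the span of
the three removed points, and hence to $p$ and $p'$. Thus $t(X)=\alpha_0$ in
both cases.

Conversely, suppose that $t(X)=\alpha_0$. Then $\gamma=m$, and the residual
space is spanned by one $B$-unit vector $a$. By \eqref{eq:minor},
$\det a_e\le0$ for every projective line $e$. Hence $a$ has at most one
positive and at most one negative eigenvalue. Write
\[
 a=\lambda q-\lambda'q',\qquad e_0=q+q',
\]
with orthogonal points $q$, $q'$ and $\lambda,\,\lambda'\ge0$. Then
$a^2-(\tr a)a=\lambda\lambda'e_0$. Let $e_{ij}$ be the projective line through
$p_i$ and $p_j$. Equations \eqref{eq:product} and \eqref{eq:difference} give
\begin{equation}\label{eq:saturation}
 \lambda\lambda'e_0
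 =\frac12\sum_{i\ne j}M_{ij}\bigl(1-t(p_i,\,p_j)\bigr)e_{ij}.
\end{equation}
All coefficients on the right are nonnegative.

If $\lambda\lambda'=0$, taking traces shows that $M$ is diagonal. So is $G$,
and the points of $X$ are pairwise $B$-orthogonal. In addition, $a$ is a
nonzero multiple of a point, and this point is $B$-orthogonal to $X$. Adjoining
it gives a maximal simplex, so (i) holds.

Now let $\lambda\lambda'>0$. Then $M_{ij}>0$ for some $i\ne j$. Pair
\eqref{eq:saturation} with $I-e_0$ under $T$. Each $e_{ij}$ is a sum of two
points, so (J2) shows that $e_{ij}=e_0$ whenever $i\ne j$ and $M_{ij}>0$. Let
$Z$ be the set of points of $X$ on $e_0$, so that $|Z|\ge2$. The matrix $M$ is
block diagonal, with one block indexed by $Z$ and all other blocks of size
one. The same is true of $G$. Consequently
\[
 J=V\oplus\bigoplus_{p\in X\setminus Z}\R p
\]
is a $B$-orthogonal decomposition, where $V\subset J(e_0)$ is spanned by $Z$ and
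$a$. Put $n=\dim V=|Z|+1$.

By \eqref{eq:change-trace} and Lemma~\ref{lem:traces},
$\Tr_B\Delta_{e_0}=\gamma-m=0$. The summands $\R p$ contribute zero to this
trace, so the quadratic form $\det$ has $B$-trace zero on $V$. A quadratic form
of trace zero on a nonzero Euclidean space is not definite. It therefore
vanishes on some unit vector, and it has trace zero on the orthogonal
complement of that vector. By induction, $V$ has a $B$-orthonormal basis of
elements of determinant zero. Rescaling them gives $n$ pairwise $B$-orthogonal
points on $e_0$. Together with $X\setminus Z$ they form a maximal simplex.

By \eqref{eq:sphere}, these $n$ points correspond to unit vectors with common
inner product $2\alpha_0-1$. The squared length of their sum is nonnegative,
so
\[
 \alpha_0\ge\frac{n-2}{2(n-1)}.
\]
Since $n\ge3$ and $\alpha_0<1/3$, we get $n=3$ and $\alpha_0\ge1/4$. The last
inequality reads $m(4-d)\ge1$, which means $d=3$ and $\F\ne\R$. The two points
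of $Z$ lie in $V$, hence on the circle through the three new points. Their
projective inner product is less than $\alpha_0$ because $G$ is not diagonal.
Thus (ii) holds.
\end{proof}

In both cases a maximal simplex exists. Together with
Corollary~\ref{cor:optimal}, this proves Theorem~\ref{thm:equality-intro}.

\begin{remark}[the exceptional family]\label{rem:hesse}
Case (ii) does occur. Let $\omega$ be a primitive cube root of unity. The
vectors $(1,\,-\omega^j,\,0)$ and their cyclic shifts span nine equiangular
lines in $\C^3$. The first three lie on the circle of lines spanned by
$(1,\,z,\,0)$ with $|z|=1$. They may be replaced by any two members of this
circle whose parameters are separated by an angle greater than $2\pi/3$.
\end{remark}

\subsection{The largest tight simplices below the gap}

We finally consider a residual space of dimension $d-1$, the smallest value
allowed by Lemma~\ref{lem:otsuki}. In the next lemma, $d=2$ is permitted.

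\begin{lemma}[constant negative minors]\label{lem:cartan}
Let $a_1,\ldots,a_{d-1}\in\Herm_d(\F)$ be $T$-orthonormal elements of trace
zero such that
\begin{equation}\label{eq:constant}
 \sum_{s=1}^{d-1}\det(a_s)_e=-\frac1d
\end{equation}
for every projective line $e$. Then there is a frame $q_1,\ldots,q_d$ such that
the span $A$ of the $a_s$ is the span of the elements $q_i-I/d$.
\end{lemma}

\begin{proof}
We use induction on $d$. The case $d=2$ is the spectral theorem (J1), so let
$d\ge3$. The left side of \eqref{eq:constant} does not depend on the
orthonormal basis of $A$.

Choose a point $q$ at which $f(q)=\sum_sT(a_s,\,q)^2$ takes its maximum value
$u$. Since the points span $J$, we have $u>0$. Let
$b=\sum_sT(a_s,\,q)a_s$ be the projection of $q$ onto $A$. Then
\[
 \tr b=0,\qquad T(b,\,b)=T(b,\,q)=u.
\]
Take coordinates with $q=E_1$. For $i>1$ and a unit $\varepsilon\in\F$, let
$q_\theta$ be the point on $E_1+E_i$ with entries $\cos^2\theta$ at $(1,\,1)$,
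$\sin^2\theta$ at $(i,\,i)$, and $\varepsilon\cos\theta\sin\theta$ at $(1,\,i)$.
With $r_s=\re\bigl((a_s)_{1i}\,\overline\varepsilon\bigr)$, one finds
\begin{equation}\label{eq:variation}
 f(q_\theta)=u+4\theta\,\re(b_{1i}\,\overline\varepsilon)
 +\theta^2\Bigl(2(b_{ii}-u)+4\sum_sr_s^2\Bigr)+O(\theta^3).
\end{equation}
Maximality forces $b_{1i}=0$ for all $i>1$. Hence $b-uE_1$ lies in $J(I-E_1)$,
and by (J1) we may also assume that $b$ is diagonal, with $b_{11}=u$.

Put $\sigma_i=\sum_s|(a_s)_{1i}|^2$ for $i>1$, and $\sigma=\sum_{i>1}\sigma_i$.
Equation \eqref{eq:constant} for $e=E_1+E_i$ reads $b_{ii}=\sigma_i-1/d$. The
conditions $\tr b=0$ and $T(b,\,b)=u$ now become
\[
 u=1-\frac1d-\sigma,
 \qquad
 \sum_{i>1}\sigma_i^2=\sigma(1-\sigma).
\]
Suppose that $\sigma>0$. The largest $\sigma_i$ is then positive and at least
$1-\sigma$. For this index $i$ we have $b_{ii}\ge u$, and we can choose
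$\varepsilon$ with $\sum_sr_s^2>0$. The coefficient of $\theta^2$ in
\eqref{eq:variation} is then positive, contrary to maximality. Therefore
$\sigma=0$, so that $u=(d-1)/d$ and $b=E_1-I/d$.

Change the orthonormal basis of $A$ so that $a_1=b/\sqrt u$. For $s\ge2$ we have
$(a_s)_{11}=T(a_s,\,b)=0$, and $(a_s)_{1i}=0$ for $i>1$ because $\sigma=0$. Thus
$a_2,\ldots,a_{d-1}$ lie in $J(I-E_1)\cong\Herm_{d-1}(\F)$. For a projective
line $e$ in this subalgebra,
\[
 \sum_{s=2}^{d-1}\det(a_s)_e=-\frac1d-\frac1{d^2u}=-\frac1{d-1}.
\]
By induction, these elements are diagonal in a frame of the subalgebra.
Adjoining $E_1$ gives a frame of $J$ in which all of $A$ is diagonal. Since $A$
has dimension $d-1$, it is the whole trace-zero part of the span of this frame.
\end{proof}

\begin{theorem}[the hidden frame]\label{thm:frame}
Let $X$ be a tight simplex with $D-d+1$ points. There is a unique frame
$\{q_1,\ldots,q_d\}$ such that $t(p,\,q_i)=1/d$ for all $p\in X$ and all $i$.
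\end{theorem}

\begin{proof}
Put $N=D-d+1$, and apply Section~\ref{sec:residual} with
$\alpha=(N-d)/(d(N-1))$. Then $M$ is diagonal, $k=d-1$, and
\[
 \gamma=\frac{N-d}{d(d-1)}=m-\frac1d.
\]
The span of $X$ contains $I$, and $B(a,\,I)=(1-\alpha d)\tr a$. Hence the
residual space $A$ consists of elements of trace zero. It follows that $A$ is
also the $T$-orthogonal complement of $X$, and that $B$ agrees with $T$ on $A$.
Equation \eqref{eq:minor} now reduces to \eqref{eq:constant}.

Let $q_1,\ldots,q_d$ be the frame given by Lemma~\ref{lem:cartan}. A point $q$
satisfies $t(p,\,q)=1/d$ for all $p\in X$ exactly when $q-I/d\in A$, that is,
when $q$ lies in the span of this frame. The only points in that span are
$q_1,\ldots,q_d$. This proves existence and uniqueness.
\end{proof}

For $\F=\C$, the theorem says that every equiangular tight frame of $d^2-d+1$
vectors in $\C^d$ has coordinates of constant absolute value in a suitable
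orthonormal basis, as the Singer examples do.

\begin{remark}[comparison with unbiased bases]\label{rem:weiner}
Weiner proved that $d$ mutually unbiased bases of $\C^d$ always extend to
$d+1$ \cite{Weiner}. His theorem likewise identifies a $(d-1)$-dimensional
orthogonal complement with the trace-zero part of a diagonal subalgebra.
\end{remark}

\begin{problem}[equality for larger deficiency]\label{prob:equality}
Let $2\le k\le d-2$. Does $t_{D-k}=\alpha_0$ imply that $\F\PP^{d-1}$ contains
a maximal simplex? Theorem~\ref{thm:equality} gives an affirmative answer for
$k=1$, and Theorem~\ref{thm:bound} gives the inequality $t_{D-k}\ge\alpha_0$
throughout this range.
\end{problem}

All of these results come from the residual space of a packing. Its minors
bound its dimension from below when $t(X)<\alpha_0$. For a tight simplex at
that bound it determines an orthogonal frame, and for $D-1$ points with
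$t(X)=\alpha_0$ it determines the missing point or the projective line on which
the simplex is completed.

\end{document}
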